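\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{array}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathsf H_2}
\newcommand{\HR}{\mathsf H_R}
\newcommand{\K}{\mathcal K}
\newcommand{\KR}{\mathcal K_R}
\newcommand{\Std}{\mathsf{Std}}
\newcommand{\seq}[1]{{\Rightarrow}\,#1}
\newcommand{\up}{\mathord\uparrow}
\newcommand{\val}[1]{\lVert #1\rVert}
\setlist{nosep}

\begin{document}

\begin{frontmatter}

\title{Cut-Free Strong Standard Completeness for Involutive
Residuated Lattices without Cyclicity}
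\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a hypersequent calculus with finitely many rules that is
strongly complete for all involutive residuated chains on $[0,1]$.
The two negations of a chain need not coincide. Cut is used only against
assumptions, so every valid hypersequent has a cut-free proof.
The underlying representation theorem says that an involutive residuated
chain embeds into a dense one exactly when it satisfies $xd=dx''$ and
$xz^2=z^2x$, where $d$ is the dualizing constant, $x'=x\backslash d$,
and $z=d(d^2)'$. Wang proved strong standard completeness for cyclic
chains, using a calculus $\HR$ with Cut and infinitely many history
rules. We show that Cut and all but two history rules can be removed from
$\HR$. Two counterexamples delimit these results. Structural rules alone
do not axiomatize the standard chains, even with Cut, and standard
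completeness fails for the first-order extensions of both calculi.
\end{abstract}

\end{frontmatter}

\section{Introduction}

We prove strong standard completeness for a finite hypersequent calculus
$\HH$ that has no Cut rule. Its standard models are all involutive
residuated chains ordered as $[0,1]$. We assume neither commutativity nor
cyclicity, so the negations $x\backslash d$ and $d/x$ may differ.
Consequence is taken from arbitrary theories in a countable
propositional language, and an assumption enters a proof through a Cut
on that assumption.

The algebraic result is Theorem~\ref{thm:representation}. An involutive
residuated chain has a dense extension in the full signature if and only if
it satisfies
\begin{equation}\label{eq:identities}
 xd=dx'',\qquad xz^2=z^2x,
 \qquad\text{where } x'=x\backslash d,\quad z=d(d^2)'.
\end{equation}
A countable chain satisfying these identities embeds into a standard chain,
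which can be taken cyclic or commutative if the input is.
Theorem~\ref{thm:completeness} derives cut-free strong standard
completeness from this representation.

Section~\ref{sec:limits} disproves two natural further strengthenings.
One rule of $\HH$ has the closed formula $dd$ in a premise, and no set of
structural rules can replace it (Theorem~\ref{thm:structural}).
There is also a first-order sentence that holds in all standard chains
and fails in a complete cyclic chain satisfying \eqref{eq:identities}
(Theorem~\ref{thm:first-order}).

The closest earlier work is Wang's paper~\cite{Wang}. It introduces a
class $\KR$ of cyclic chains, defined by unit cyclicity and an infinite
scheme of history conditions, and a corresponding calculus $\HR$.
Its Theorems~7.1 and~8.2 give standard representation for the countable
members of $\KR$ and strong standard completeness of $\HR$.
Cut is retained there. The construction depends on centrality of $d$,
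which fails without cyclicity: any element of a totally ordered group can
serve as its dualizer. Table~\ref{tab:comparison} compares the statements.

\begin{table}[tbp]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.2\textwidth}>{\raggedright\arraybackslash}p{.34\textwidth}>{\raggedright\arraybackslash}p{.38\textwidth}@{}}
\hline
Aspect & Wang~\cite{Wang} & Present paper\\
\hline
Standard models & Cyclic involutive chains & All involutive chains, or the cyclic ones\\
Chain conditions & Unit cyclicity and every finite history & The two identities \eqref{eq:identities}\\
Rule schemes & Infinitely many & Finitely many\\
Cut & On arbitrary formulas & On assumptions only\\
Quantifiers & Not treated & Standard completeness fails\\
\hline
\end{tabular}
\caption{Comparison with \cite[Theorems~7.1 and~8.2]{Wang}.}
\label{tab:comparison}
\end{table}

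The study of standard completeness for uninorm logics goes back to
Metcalfe and Montagna~\cite{MM}. Algebraic densification without
involution was developed by Baldi and Terui~\cite{BT} and by Galatos and
Hor\v{c}\'ik~\cite{GH}. Metcalfe and Tsinakis~\cite{MT} showed that dense
residuated chains are unit cyclic. Jenei represented odd commutative
chains by layer groups and densified them~\cite{JeneiGroups,JeneiDense}.
For integral chains the precedents include the noncommutative
construction of Jenei and Montagna~\cite{JM}, the involutive
construction of~\cite{EGGM}, and Diaconescu's work on
psMTL~\cite{Diaconescu}; we claim no novelty in the integral case.
Wang has recently given syntactic density-elimination proofs for
involutive uninorm logic~\cite{WangIUL} and for weakly commutative
pseudo-uninorm logic~\cite{WangPs}. The first logic is commutative. The
second has no involution, and its cuts reduce to cuts on the unit.

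We use several ideas from~\cite{Wang}: rotation on dense chains, the
closed central support, preparation by canonical extension, the action of
old elements on inserted points, the absence of active polar pairs, and
gluing along a central idempotent. Each is proved here in the form
needed, and the representation theorem of~\cite{Wang} is not an input.
Three changes shorten the argument and allow us to drop cyclicity.
The infimum of the powers of $z$ serves as a single central idempotent, in
place of separate lower and upper constructions. All gaps inside its fibres
are filled at once, with associativity obtained from a relation on words.
Finally, the odd quotient is treated as an inverse monoid
(\ref{app:odd}). The cut-free argument follows the phase-semantic
method of Okada~\cite{Okada} and its extensions to involutive and
hypersequent systems~\cite{GJ,CGT}.

\section{The calculus and its semantics}\label{sec:calculus}

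An \emph{involutive residuated chain}, or simply a \emph{chain}, is a
monoid $(L,\cdot,e)$ with a total order and an order-reversing bijection
$x\mapsto x'$ such that, for $d=e'$,
\begin{equation}\label{eq:duality}
 xy\le d\iff y\le x'.
\end{equation}
Write $x\mapsto x^\ell$ for the inverse bijection. Then $e^\ell=d$, and
\[
 x\le y\iff xy'\le d\iff y^\ell x\le d.
\]
Associativity therefore gives the residuals
\[
 x\backslash y=(y^\ell x)',\qquad y/x=(xy')^\ell.
\]
In particular, multiplication is monotone and preserves existing joins,
$x'=x\backslash d$, and $x^\ell=d/x$. Thus our chains are exactly the
totally ordered involutive FL-algebras. Reversing multiplication and
exchanging the negations gives another chain. We call the resulting
symmetry \emph{mirror symmetry}.

Put $\sigma(x)=x''$. By \eqref{eq:duality},
\begin{equation}\label{eq:twist}
 xy\le d\iff y\sigma(x)\le d.
\end{equation}
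Applying this repeatedly gives
$w\sigma(xy)\le d\iff w\sigma(x)\sigma(y)\le d$, so $\sigma$ is an
automorphism. It fixes every closed term and, by \eqref{eq:twist}, every
central element. A chain is \emph{cyclic} if $\sigma$ is the identity,
\emph{odd} if $d=e$, and \emph{standard} if it is ordered as $[0,1]$.
The class of all standard chains is $\Std$. Embeddings and extensions are
always \emph{full}: they preserve order, product, $e$ and prime, and hence
$d$ and both residuals.

Let $\K$ be the class of chains satisfying
\begin{align}
 xy\le e&\ \Longrightarrow\ yx\le e,\label{eq:U}\\
 xy\le d^2,\quad wd^2\le e&\ \Longrightarrow\ y\,\sigma^2(x)\,w\le e.
 \label{eq:V}
\end{align}
Condition \eqref{eq:U} is \emph{unit cyclicity}. When it holds we write
$x^-=x\backslash e=e/x$.

\begin{lemma}[Unit cyclicity as an identity]\label{lem:normal}
A chain is unit cyclic if and only if it satisfies $xd=d\sigma(x)$.
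\end{lemma}
\begin{proof}
We have $yx\le e\iff y(xd)\le d$, whereas
$xy\le e\iff dxy\le d\iff y(d\sigma(x))\le d$.
\end{proof}

In a unit-cyclic chain, therefore, $d$ commutes with every closed term.
Since $d^-=(d^2)'$, the element $z$ of \eqref{eq:identities} is
\[
 z=dd^-=d^-d\le e.
\]

\begin{lemma}[Dense chains]\label{lem:dense}
Every densely ordered chain belongs to $\K$.
\end{lemma}
\begin{proof}
We use the rotation argument of \cite[Lemma~2.1]{Wang}. Let $f,g$ be
monotone maps with $fg\le\mathrm{id}$, and let $g$ have a right adjoint
$g^*$. If $g(f(t))>t$, there is $s$ with $g^*(t)<s<f(t)$. Then $g(s)>t$
and $f(g(s))\ge f(t)>s$, which is impossible. Hence $gf\le\mathrm{id}$.

Taking $f(t)=xt$ and $g(t)=yt$ proves \eqref{eq:U}. Now let $xy\le d^2$
and $h=(d^2)^-$. For $f(t)=\sigma^2(xt)$ and $g(t)=yth$,
Lemma~\ref{lem:normal} gives
\[
 f(g(t))\le d^2\sigma^2(t)h=td^2h\le t.
\]
Thus $y\sigma^2(x)h=g(f(e))\le e$, which proves \eqref{eq:V}.
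\end{proof}

Formulas are built from $e$, $d$ and literals $P^{(k)}$ by
$\cdot,+,\wedge,\vee$. Here $P=P^{(0)}$ ranges over countably many variables
and $k\in\mathbb Z$. Prime is the bijection on formulas given by
\begin{gather*}
 (P^{(k)})'=P^{(k+1)},\qquad e'=d,\qquad d'=e,\\
 (\varphi\psi)'=\varphi'+\psi',\qquad(\varphi+\psi)'=\varphi'\psi',\\
 (\varphi\wedge\psi)'=\varphi'\vee\psi',\qquad
 (\varphi\vee\psi)'=\varphi'\wedge\psi'.
\end{gather*}
In a chain, $P^{(k)}$ is interpreted by the $k$th iterate of prime, and
$x+y=(x'y')^\ell$. Valuations then commute with prime.

Greek capitals denote finite, possibly empty, words of formulas.
The word $\sigma\Gamma$ results from $\Gamma$ by priming each formula twice.
A sequent has the form $\seq\Gamma$, and a hypersequent is a finite
multiset of sequents. Under a valuation put
$(\varphi_1,\dots,\varphi_n)^\sharp=\varphi_1'\cdots\varphi_n'$.
The sequent $\seq\Gamma$ is true if $\Gamma^\sharp\le d$. A hypersequent is
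true if one of its components is. In particular,
\begin{equation}\label{eq:reading}
 \seq{\Gamma,\varphi}\ \text{ means }\ \Gamma^\sharp\le\varphi,
 \qquad
 \seq{\varphi,\Gamma}\ \text{ means }\ \Gamma^\sharp\le\varphi''.
\end{equation}

The calculus $\HH$ has the initial sequents $\seq{\varphi,\varphi'}$ (Id)
and $\seq e$ (Unit). It shares the following rules with $\HR$:
\begin{gather*}
 \frac{G\mid\seq{\varphi,\Gamma}\qquad H\mid\seq{\psi,\Delta}}
      {G\mid H\mid\seq{\varphi\psi,\Gamma,\Delta}}\;(\cdot)
 \qquad
 \frac{G\mid\seq{\Gamma,\varphi,\psi,\Delta}}
      {G\mid\seq{\Gamma,\varphi+\psi,\Delta}}\;(+)\\[5pt]
 \frac{G\mid\seq{\Gamma,\varphi,\Delta}\qquad G\mid\seq{\Gamma,\psi,\Delta}}
      {G\mid\seq{\Gamma,\varphi\wedge\psi,\Delta}}\;(\wedge)
 \qquad
 \frac{G\mid\seq{\Gamma,\varphi_i,\Delta}}
      {G\mid\seq{\Gamma,\varphi_1\vee\varphi_2,\Delta}}\;(\vee_i)\\[5pt]
 \frac{G\mid\seq{\Gamma,\Delta}}{G\mid\seq{\Gamma,d,\Delta}}\;(d)
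 \qquad
 \frac{G}{G\mid S}\;\mathrm{EW}
 \qquad
 \frac{G\mid S\mid S}{G\mid S}\;\mathrm{EC}\\[5pt]
 \frac{G\mid\seq{\Gamma_1,\Gamma_2}\qquad H\mid\seq{\Delta_1,\Delta_2}}
      {G\mid H\mid\seq{\Gamma_1,\Delta_2}\mid\seq{\Delta_1,\Gamma_2}}\;\mathrm{COM}.
\end{gather*}
Its remaining rules are Abrusci's twisted rotation~\cite{Abrusci}, which
may be applied in either direction, and one rule for each of
\eqref{eq:U} and \eqref{eq:V}:
\begin{gather*}
 \frac{G\mid\seq{\Gamma,\Delta}}{G\mid\seq{\Delta,\sigma\Gamma}}\;\mathrm{Rot}
 \qquad
 \frac{G\mid\seq{\Gamma,\Delta,e}\qquad H\mid\seq\Sigma}
      {G\mid H\mid\seq{\Delta,\Gamma,\Sigma}}\;\mathrm U\\[5pt]
 \frac{G\mid\seq{\Gamma,\Delta,dd}\qquad H\mid\seq{\Sigma,e,e,e}}
      {G\mid H\mid\seq{\Delta,\sigma^2\Gamma,\Sigma,e}}\;\mathrm V.
\end{gather*}
The following rule is not part of $\HH$:
\[
 \frac{G\mid\seq{\Gamma,\varphi'}\qquad H\mid\seq{\varphi,\Delta}}
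      {G\mid H\mid\seq{\Gamma,\Delta}}\;\mathrm{Cut}.
\]
Up to a power of $\sigma$, every formula in an $\HH$ proof is a subformula
of the end hypersequent or one of $e$, $d$, $dd$.

\begin{theorem}[Soundness]\label{thm:sound}
Under any valuation in a member of $\K$, the initial sequents are true,
and Cut and all rules of $\HH$ preserve truth. Conditions \eqref{eq:U} and
\eqref{eq:V} are needed only for U and V, respectively.
\end{theorem}
\begin{proof}
It suffices to consider the active components. Id, Unit, $(+)$ and $(d)$
follow from the definition of $\Gamma^\sharp$. The lattice rules follow
from monotonicity and totality, and $(\cdot)$ follows from
\eqref{eq:reading}. For COM, compare $\Gamma_2^\sharp$ with
$\Delta_2^\sharp$. Rot is \eqref{eq:twist}. The premises of Cut give
$\Gamma^\sharp\Delta^\sharp\le\varphi'\Delta^\sharp\le d$.
The premises of U give $\Delta^\sharp\Gamma^\sharp\le e$ by \eqref{eq:U},
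together with $\Sigma^\sharp\le d$. By \eqref{eq:reading}, V is
\eqref{eq:V} with $(x,y,w)=(\Gamma^\sharp,\Delta^\sharp,\Sigma^\sharp)$.
\end{proof}

\section{Completion of frames}\label{sec:frames}

We use one completion throughout. It is the totally ordered case of the
phase-space construction of~\cite{Abrusci,GJ}.

\begin{definition}[Linear frame]
A \emph{linear frame} is a monoid $M$ with an automorphism $\sigma$ and a
subset $D$ such that $xy\in D\iff y\sigma(x)\in D$, and such that the sets
$\{y:xy\in D\}$, $x\in M$, are totally ordered by inclusion.
\end{definition}

\begin{lemma}[The chain of a frame]\label{lem:frame}
For every linear frame there are a complete chain $\widehat M$ and a monoid
homomorphism $\eta:M\to\widehat M$ with join-dense image such that
\[
 \eta(x)\le d\iff x\in D,\qquad \eta(\sigma x)=\eta(x)''.
\]
The map $\eta$ preserves centrality. If $M$ is commutative, so is
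$\widehat M$; if $\sigma=\mathrm{id}$, then $\widehat M$ is cyclic.
\end{lemma}
\begin{proof}
For $X\subseteq M$ put $X'=\{y:Xy\subseteq D\}$ and
$X^\ell=\{y:yX\subseteq D\}$. Since $X'=(\sigma X)^\ell$, the two operations
have the same range $\widehat M$, on which they are inverse order-reversing
bijections. The members of $\widehat M$ are the intersections of the sets
$\{x\}'$, so they form a complete totally ordered set. Write $\gamma$ for
the associated closure operator.

Preimages of closed sets under translations are closed, because
$\{y:xy\in X'\}=(Xx)'$ and $\{y:yx\in X^\ell\}=(xX)^\ell$.
Hence $\gamma(X)\gamma(Y)\subseteq\gamma(XY)$. It follows that
$X\cdot Y=\gamma(XY)$ is a monoid operation on $\widehat M$ and that
$\eta(x)=\gamma\{x\}$ is a homomorphism with join-dense image.
The prime of the identity is $D$, and $X\cdot Y\subseteq D$ exactly when
$Y\subseteq X'$. This is \eqref{eq:duality}.

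By join density, for $X,Y\in\widehat M$,
\begin{equation}\label{eq:test}
 X\le Y\iff
 \bigl(\eta(t)Y\le d\ \Rightarrow\ \eta(t)X\le d\bigr)
 \text{ for all }t\in M,
\end{equation}
and likewise with $\eta(t)$ on the right. This test and \eqref{eq:twist}
give $\eta(\sigma x)=\eta(x)''$. The remaining assertions follow because
multiplication and double prime preserve joins.
\end{proof}

\begin{lemma}[Fullness]\label{lem:full}
Let a chain $L$ be a submonoid of a linear frame $M$, with
$D\cap L=\{a:a\le d\}$. Suppose that
\begin{equation}\label{eq:oldcut}
 xa'\in D,\quad ay\in D\ \Longrightarrow\ xy\in D
 \qquad(a\in L,\ x,y\in M).
\end{equation}
Then $\eta$ restricts to an embedding of $L$.
\end{lemma}
\begin{proof}
If $a\le b$, then $ab'\in D$, so $by\in D$ implies $ay\in D$. Thus
$\eta(a)\le\eta(b)$. Conversely, this inequality and $bb'\in D$ give
$ab'\in D$, that is, $a\le b$. From $aa'\in D$ we get
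$\eta(a')\le\eta(a)'$. If $\eta(y)\le\eta(a)'$, then $ay\in D$, and
\eqref{eq:oldcut} and \eqref{eq:test} give $\eta(y)\le\eta(a')$.
Join density yields $\eta(a)'\le\eta(a')$.
\end{proof}

\begin{corollary}[MacNeille completion]\label{cor:macneille}
The MacNeille completion of a chain is an extension of that chain, and
retains cyclicity and commutativity. For a nontrivial countable dense
chain it is isomorphic to a standard chain.
\end{corollary}
\begin{proof}
Take $M=L$. Its image is join-dense and closed under both negations, so it
is also meet-dense. The completion of a nontrivial countable dense order is
isomorphic to $[0,1]$.
\end{proof}

\section{Central elements and reconstruction}\label{sec:central}

The element $p$ in the next proof is the support term of
\cite[Theorem~4.2]{Wang}.

\begin{lemma}[Centrality of $z^2$]\label{lem:central}
In every member of $\K$ the element $z^2$ is central.
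\end{lemma}
\begin{proof}
Put $c=d^-=(d^2)'$. Closed terms commute with $d$, and the two negations
agree on them. By Lemma~\ref{lem:normal}, $I=d^2L=Ld^2$ is a two-sided
ideal of the monoid. A closed term $p\in I$ with $pd^2=d^2$ is an identity
for $I$. It is therefore central, since $px=pxp=xp$.
If $d^2z=d^2$, this applies to $z^2=d^2c^2$.

Suppose instead that $d^2z<d^2$. Put $t=(d^3c)'$ and
$b=d^3\backslash(d^3c)=(d^3t)'$. Then $c\le b$ and $d^3b\le d^2z<d^2$.
The latter forces $db\le e$, so $b=c$ and $d^3t=d^2$. Consequently
$p=d^2t^2$ satisfies $pd^2=d^2$. If $p\le e$, then $dt^2\le c$, whence
$p\le z$ and $d^2\le d^2z$, a contradiction. Thus $p>e$.
Since $d^2pc=d^2c\le d$, we have $pc\le c$, and so $pc=c$.

The element $w=dt^2c$ now satisfies $wd=c$ and $wd^2\le e$.
By \eqref{eq:twist} and \eqref{eq:V},
\[
 yc\sigma(x)\le d\iff xy\le d^2
 \ \Longrightarrow\ y\sigma^2(x)w\le e
 \iff y\sigma^2(x)c\le d.
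\]
As $x,y$ are arbitrary, $\sigma(x)c\le cx$ for all $x$. Hence
$xz=d\sigma(x)c\le zx$. Using this inequality for $y$, and then
\eqref{eq:twist}, we obtain
\[
 xzy\le d\ \Longrightarrow\ xyz\le d\ \Longrightarrow\ zxy\le d.
\]
Thus $zx\le xz$ as well, and in this case $z$ itself is central.
\end{proof}

\begin{proposition}[Invertible dualizers]\label{prop:invertible}
A unit-cyclic chain whose dualizer is invertible has a dense extension.
The extension can be chosen to retain cyclicity and commutativity.
\end{proposition}
\begin{proof}
Here $x^-=x'd^{-1}$ is an order-reversing bijection, and
$xy\le e\iff y\le x^-$. With this negation the ordered monoid is an odd
chain, which is cyclic by \eqref{eq:U}. Theorem~\ref{thm:odd} gives a
dense odd cyclic extension $T$. On $T$ put $x'=x^-d$. Then
\[
 xy\le d\iff xyd^{-1}\le e\iff y\le x',
\]
so $T$ extends the original chain. If that chain is cyclic, $d$ is central
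by Lemma~\ref{lem:normal}. It stays central in $T$, and so
$xy\le d\iff yx\le d$ in $T$. Commutativity is retained by
Theorem~\ref{thm:odd}.
\end{proof}

Call an element $b$ of a chain a \emph{successor} if it has an immediate
predecessor, and denote that predecessor by $b_*$. The next construction
adapts \cite[Theorem~4.7]{Wang}.

\begin{proposition}[Gluing along a central idempotent]\label{prop:glue}
Let $r\le e$ be a central idempotent of a chain $C$. Then $Q=rC$ is a
chain with identity $r$, negation $x\mapsto rx'$ and dualizer $rd$.
Suppose that $rb=b$ for every successor $b$ of $C$, and that $Q$ has a
dense extension $T$. Then $C$ has a dense extension, which is cyclic or
commutative if both $C$ and $T$ are.
\end{proposition}
\begin{proof}
Put $\pi(x)=rx$. For $x\in C$ and $y\in Q$,
\[
 y\le rx'\iff y\le x'\iff xy\le d\iff\pi(x)y\le rd.
\]
Thus $\pi(x')$ depends only on $\pi(x)$. The same holds for $\pi(x^\ell)$
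by mirror symmetry. So the negations induce inverse bijections of $Q$,
the display is \eqref{eq:duality} for $Q$, and $\pi$ is a homomorphism.

Let $E=C\cup T$, with $C\cap T=Q$, and extend $\pi$ by the identity on $T$.
Order $E$ by the value of $\pi$, and within a fibre as in $C$.
Keep the product of $C$, and put $xy=\pi(x)\pi(y)$ whenever a factor lies
in $T$. The two prescriptions agree where both apply. Any bracketing of a
product with a factor in $T$ equals the product of the projections.
Hence $E$ is a monoid with identity $e$.

Use the negation of $C$ on $C$, and that of $T$ on $T\setminus Q$. This is an
order-reversing bijection, and $\pi$ carries it to the negation of $T$.
Suppose that $x$ or $y$ lies in $T\setminus Q$. Then $xy$ belongs to $T$,
so it is least in its fibre, and
\[
 xy\le d\iff\pi(x)\pi(y)\le rd\iff\pi(y)\le\pi(x')\iff y\le x'.
\]
The last step holds because $y$ or $x'$ is alone in its fibre.
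Thus $E$ is a chain extending $C$.

Points with distinct projections are separated by a point of $T$.
If $x<y$ have the same projection, they lie in $C$ and $ry=rx\le x<y$.
Then $y$ is not a successor of $C$, so a point of $C$ separates them.
\end{proof}

\section{Filling the internal gaps}\label{sec:gaps}

Let $L$ satisfy \eqref{eq:identities}. We extend it to a chain to which
Proposition~\ref{prop:glue} applies. The first step is the canonical
extension, described directly by a frame.

\subsection{Preparing the chain}

\begin{lemma}[Preparation]\label{lem:prepare}
The chain $L$ has a nontrivial unit-cyclic extension $B$ with a central
idempotent $r\le e$ such that $rz=r$ and, for all successors $b,c$ of $B$:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $zb=b$ implies $rb=b$;
\item the set $\{u\in B:ub\ge c\}$ has a least element.
\end{enumerate}
Cyclicity and commutativity are retained.
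\end{lemma}
\begin{proof}
Let $M$ consist of all up-sets of $L$, including the empty one, with product
$FG=\up\{xy:x\in F,\ y\in G\}$. This product distributes over unions.
Let $\sigma$ act pointwise and put $D=\{F:d\in F\}$. By \eqref{eq:twist},
and because the up-sets are nested, this is a linear frame.

Identify $a\in L$ with $\up a$. Then $Fa'\in D\iff a\in F$ and
$aG\in D\iff a'\in G$. This gives \eqref{eq:oldcut}, so $B=\widehat M$
extends $L$. It also gives $\eta(F)\le\eta(G)\iff F\supseteq G$.
We may therefore regard $M$ as a join-dense submonoid of $B$.
The identity $xd=d\sigma(x)$ passes to $M$, and then to $B$ by joins.

Put $r=\bigcup_{k\ge1}\up z^{2k}$. The powers $z^k$ decrease and the even ones
are central. Hence $r$ is a central idempotent with $r\le e$ and $rz=r$.
By join density every successor $b$ lies in $M$. If $zb=b$, then
$rb=\bigcup_kz^{2k}b=b$.

For (P2), put $m=\{x\in L:xb\subseteq c\}\in M$. Then $mb\subseteq c$, that
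is, $mb\ge c$. Suppose $ub\ge c$. Since $c$ is a successor and $ub$ is the
join of the products $Fb$ with $F\in M$, $F\le u$, one such $F$ has
$Fb\ge c$. Then $F\subseteq m$, so $m\le F\le u$.
\end{proof}

\subsection{Actions on the inserted points}

Fix $B$ and $r$ as in the lemma. Call a successor $b$ \emph{internal} if
$rb<b$. Put
\[
 C=(B\times\{1\})\cup\{(b,t):b\text{ internal},\ 0<t<1\},
\]
ordered lexicographically. We identify $b$ with $(b,1)$, and call the
other points \emph{new}. Write $\overline X$ for the first coordinate of
$X\in C$. For $u\in B$ we have $X\le u\iff\overline X\le u$.

If $b$ is a successor, so is $b_*'=(b_*)'$, with predecessor $b'$.
Centrality of $r$ gives $rb\le b_*\iff brb_*'\le d\iff rb_*'\le b'$.
Thus $b$ is internal exactly when $b_*'$ is, and
\[
 (b,t)'=(b_*',1-t)\qquad(0<t<1)
\]
extends prime to an order-reversing bijection of $C$. Its square is
$\sigma(b,t)=(\sigma b,t)$. Write $X\perp Y$ for $Y\le X'$. This relation is
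downward closed in each argument and satisfies
$X\perp Y\iff Y\perp\sigma X$. Explicitly,
\begin{equation}\label{eq:perp}
\begin{split}
 X\perp Y\iff{}&\overline X\,\overline Y\le d,\ \text{ or }\
 X=(b,s)\text{ and }Y=(b_*',t)\\
 &\text{are new and }s+t\le1.
\end{split}
\end{equation}

As in \cite[Section~5.1]{Wang}, call $u\in B$ \emph{left active} at $b$
if some $v$ satisfies $vu\le e$ and $vub=b$. Such a $v$ is a \emph{return}.
An equivalent condition is $u^-ub=b$. Right activity is the mirror notion,
equivalent to $buu^-=b$. For new $X=(b,t)$ put
\[
 uX=\begin{cases}(ub,t)&\text{if $u$ is left active at $b$},\\
 ub&\text{otherwise},\end{cases}
\]
and define $Xu$ symmetrically. On old points the actions are the old
products.

\begin{lemma}[The two actions]\label{lem:actions}
The actions are well defined. For $u,v\in B$ and $X,Y\in C$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $eX=X=Xe$, $(uv)X=u(vX)$, $X(uv)=(Xu)v$, and $(uX)v=u(Xv)$;
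\item $Xu\perp Y\iff X\perp uY$, and $uX\perp Y\iff X\perp Y\sigma(u)$;
\item $\{u\in B:uX\le Y\}$ is a principal down-set.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be a return for $u$ at an internal $b$. By unit cyclicity
$uv\le e$, so $y\ge ub\iff vy\ge b$. Hence $ub$ is a successor with
\begin{equation}\label{eq:pred}
 (ub)_*=v\backslash b_*.
\end{equation}
It is internal, since $rub=ub$ would give $rb=vrub=b$. So the left action
is well defined, and the right action is by symmetry.

(a) We claim that $uv$ is left active at $b$ exactly when $v$ is left active
at $b$ and $u$ is left active at $vb$. If $w$ is a return for $uv$, then
$wu$ is one for $v$. Also $vw$ is one for $u$ at $vb$, because $vwu\le e$.
Conversely, returns $v_1$ and $u_1$ for the two steps give the return
$v_1u_1$ for $uv$. This proves the left action law, and the right one is
symmetric. If $u$ is left active at $b$, then $ubvv^-=ub\iff bvv^-=b$.
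By this equivalence and its mirror image, each of $(uX)v$ and $u(Xv)$ is new
exactly when $X$ is new, $u$ is left active at $\overline X$, and $v$ is right
active at $\overline X$. They are therefore equal. The unit laws are
immediate.

(b) If $\overline Xu\overline Y\le d$, both sides of the first equivalence
hold. Otherwise suppose $X\perp uY$. By \eqref{eq:perp}, $X=(b,s)$ and
$Y=(c,t)$ are new, $s+t\le1$, $uc=b_*'$, and $u^-b_*'=c$. Then
$buu^-b_*'=bb_*'>d$, so $b_*<buu^-\le b$. Thus $u$ is right active at $b$.
The mirror image of \eqref{eq:pred} gives
\[
 (bu)_*=b_*/u^-=(u^-b_*')^\ell=c^\ell.
\]
Hence $Xu\perp Y$ by \eqref{eq:perp}. The converse is symmetric.
Since $\sigma$ is an automorphism of $B$ fixing $r$, it respects the
actions. Consequently
\[
 uX\perp Y\iff Y\perp\sigma(u)\sigma(X)\iff Y\sigma(u)\perp\sigma X
 \iff X\perp Y\sigma(u).
\]

(c) Write $X=(b,s)$ and $Y=(c,t)$. If $t=1$, the condition is $u\le c/b$.
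If $t<s$, it is $u\le c_*/b$. In the remaining case $s\le t<1$, it says that
$ub<c$, or that $ub=c$ and $u^-c=b$. The last two equations already follow
from $ub\ge c$ and $u^-c\ge b$, because $u^-u$ and $uu^-$ are at most $e$.
Hence the condition is equivalent to ``$ub<c$ or $u^-c\ge b$''.
By (P2) there is a least $m$ with $mc\ge b$. The condition is then
$u\le\max\{c_*/b,\ m^-\}$.
\end{proof}

Call $u$ \emph{active} if it is left active at some internal successor.
The set of active elements is invariant under $\sigma$ and $\sigma^{-1}$.

\begin{lemma}[No active polar pair]\label{lem:polar}
The elements $u$ and $u'$ are never both active.
\end{lemma}
\begin{proof}
Put $w=u'$, and suppose that $u^-ub=b$ and $w^-wc=c$ with $b,c$ internal.
We have $uw\le d$ and $u^-d\le w$. The latter gives $w^-u^-d\le e$, so
$w^-u^-\le d^-$. Therefore
\[
 z=d^-d\ge w^-(u^-u)w,\qquad z=dd^-\ge u(ww^-)u^-.
\]
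If $u^-u\ge ww^-$, then $e\ge z\ge(w^-w)^2$, so $zc=c$. Otherwise
$e\ge z\ge(uu^-)^2$, so $zub=ub$. Both $c$ and $ub$ are internal, so
either conclusion contradicts (P1).
\end{proof}

\subsection{Multiplication from a relation on words}

\begin{theorem}[Simultaneous insertion]\label{thm:insertion}
The ordered set $C$, with the prime defined above, carries a multiplication
making it an extension of $B$. In this extension $r$ is central, $rC=rB$,
and $rb=b$ for every successor $b$. Cyclicity and commutativity are retained.
\end{theorem}
\begin{proof}
Consider finite words over $C$, with commas denoting concatenation. For
$W=(X_1,\dots,X_n)$ put $\overline W=\overline X_1\cdots\overline X_n\in B$.
Let $D$ consist of the words $W$ for which either $\overline W\le d$, or there
is a factorization
\begin{equation}\label{eq:pair}
 W=(W_1,X,W_2,Y,W_3)\quad\text{with}\quad
 \overline W_1X\overline W_2\perp Y\overline W_3.
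\end{equation}
If $X$ or $Y$ is old, \eqref{eq:pair} is equivalent to $\overline W\le d$.
Lemma~\ref{lem:actions} allows a factor of $\overline W_2$ to pass across
$\perp$. It also gives
\begin{equation}\label{eq:wordtwist}
 (Z,W)\in D\iff(W,\sigma Z)\in D\qquad(Z\in C).
\end{equation}
Indeed, for a pair of letters inside $W$ use the second equivalence of
part~(b). For a pair consisting of $Z$ and a letter $Y$ of $W=(W_1,Y,W_2)$,
both conditions say $Z\perp\overline W_1Y\overline W_2$.

\emph{The value of a word.} Fix $W$ and let $u\in B$. Then $(W,u)\in D$
exactly when $u\le\overline W{}'$ or one of finitely many conditions
$X\perp Yu$ holds, where $X,Y$ depend only on $W$ and
$\overline X\,\overline Y=\overline W$. Such a condition is equivalent to
$Y\perp u\,\sigma X$, so it defines a principal down-set by
Lemma~\ref{lem:actions}(c). Hence there is $\kappa(W)\in B$ such that
\begin{equation}\label{eq:kappa}
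 (W,u)\in D\iff\kappa(W)\perp u,\qquad
 (u,W)\in D\iff u\perp\kappa(W).
\end{equation}
The second equivalence follows from the first by \eqref{eq:wordtwist}.
If $(W,u)\in D$ and $\overline Wu>d$, then $u\,\sigma X$ must be new, by
\eqref{eq:perp}. So $u$ is active. By \eqref{eq:wordtwist}, $u$ is also active
if $(u,W)\in D$ and $u\overline W>d$.

Let $\lambda(W)$ be the least of $\overline W$ and the points
$\overline W_1X\overline W_2$ with $W=(W_1,X,W_2)$. Its first coordinate is
$\overline W$. Put $\val W=\min\{\kappa(W),\lambda(W)\}$. We claim that
\begin{equation}\label{eq:key}
 (V,W)\in D\iff\val V\perp\val W.
\end{equation}
The pair in \eqref{eq:pair} lies in $V$, lies in $W$, or has one letter in
each. Accordingly, $(V,W)\in D$ exactly when
\[
 \kappa(V)\perp\overline W\quad\text{or}\quad
 \overline V\perp\kappa(W)\quad\text{or}\quad
 \lambda(V)\perp\lambda(W).
\]
Since $\kappa$ takes old values, the first two alternatives are equivalent to
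$\kappa(V)\perp\lambda(W)$ and $\lambda(V)\perp\kappa(W)$.
It remains to show that $\kappa(V)\perp\kappa(W)$ implies one of them.

Suppose it does not, and put $u=\kappa(V)$. Then $(u,W)\in D$ and
$u\overline W>d$, so $u$ is active. Also $(V,u')\in D$ by \eqref{eq:kappa}, and
$\overline Vu'\ge\overline V\kappa(W)>d$, so $u'$ is active. This contradicts
Lemma~\ref{lem:polar} and proves \eqref{eq:key}.

\emph{The product.} If $W$ has at most one new letter, then
$\kappa(W)=\overline W$. Its value $\val W$ is then computed by the old product
and the actions. In particular $\val X=X$ for a letter $X$. Now
\eqref{eq:key} shows that replacing an initial subword by its value does not
affect membership in $D$. By \eqref{eq:wordtwist} the same holds for any
subword. Since $\val W$ is determined by the letters $Y$ with $(W,Y)\in D$,
\[
 \val{W_1,W_2,W_3}=\bigl\lVert W_1,\val{W_2},W_3\bigr\rVert.
\]
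Thus $X\cdot Y=\val{X,Y}$ is associative. It has identity $e$ and extends
the old product and both actions. Moreover,
\[
 X\cdot Y\le d\iff\val{X,Y}\perp e\iff(X,Y)\in D\iff Y\le X'.
\]
Hence $C$ is a chain extending $B$.

The element $r$ is neither left nor right active at an internal $b$, since
either condition would put $b$ in $rB$. So $rX=r\overline X=Xr$ for all $X$.
The successors of $C$ are the successors of $B$ that are not internal.
If $B$ is cyclic, so is $C$, by the formula for $\sigma$. If $B$ is
commutative, the two actions agree and $X\perp Yu\iff Y\perp Xu$.
Then $\kappa(X,Y)$ and $\lambda(X,Y)$ are symmetric in $X,Y$.
\end{proof}

\section{Standard representation without cyclicity}\label{sec:representation}

\begin{theorem}[Full representation]\label{thm:representation}
For an involutive residuated chain $L$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
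\item $L$ embeds into a densely ordered involutive residuated chain;
\item $L\in\K$;
\item $L$ satisfies $xd=dx''$ and $xz^2=z^2x$, where $z=d(d^2)'$.
\end{enumerate}
For countable $L$ they are also equivalent to
\begin{enumerate}[label=\textup{(\roman*)},start=4]
\item $L$ embeds into a standard chain.
\end{enumerate}
The targets can be chosen cyclic, or commutative, whenever $L$ is.
\end{theorem}
\begin{proof}
The conditions defining $\K$ are universal, so (i) implies (ii) by
Lemma~\ref{lem:dense}. Lemmas~\ref{lem:normal} and~\ref{lem:central} show
that (ii) implies (iii).

Assume (iii), and form $L\subseteq B\subseteq C$ by
Lemma~\ref{lem:prepare} and Theorem~\ref{thm:insertion}. The chain $Q=rC=rB$
is unit cyclic, because $xy\le r\iff xy\le e$ for $x,y\in rB$.
Its dualizer $rd$ has the inverse $rd^-$, because $rz=r$.
Proposition~\ref{prop:invertible} gives a dense extension of $Q$, and
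Proposition~\ref{prop:glue} gives a dense extension $E$ of $C$. This proves (i).

If $L$ is countable, take a countable elementary substructure of $E$
containing it. That substructure is dense and nontrivial, so
Corollary~\ref{cor:macneille} gives (iv). Clearly (iv) implies (i).
Each step retains cyclicity and commutativity.
\end{proof}

\begin{remark}[The cyclic case and bounds]
In a cyclic chain, the history condition of~\cite{Wang} for the word $SS$
implies \eqref{eq:V}. Hence $\KR\subseteq\K$, and the theorem contains
\cite[Theorem~7.1]{Wang}. If $L$ has endpoints $\bot<\top$, they are
idempotent and are exchanged by both negations. The interval $[\bot,\top]$
of the target is then a subalgebra, so the endpoints can be preserved too.
\end{remark}

\section{Strong standard completeness and elimination of Cut}
\label{sec:completeness}

Let $T$ be a set of formulas. An \emph{assumption leaf} is a sequent
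$\seq\varphi$ with $\varphi\in T$. Write $T\models_{\Std}H$ if $H$ is true
under every standard valuation $v$ with $e\le v(\varphi)$ for all
$\varphi\in T$.

\begin{theorem}[Cut-free strong standard completeness]\label{thm:completeness}
For every set $T$ of formulas and every hypersequent $H$, the following are
equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H$ has a proof from assumption leaves in $\HH+\mathrm{Cut}$;
\item $T\models_{\Std}H$;
\item $H$ has such a proof in which the right premise of every Cut is an
assumption leaf.
\end{enumerate}
In particular, $\HH$ proves exactly the hypersequents valid in all standard
involutive residuated chains.
\end{theorem}
\begin{proof}
Plainly (iii) implies (i), and (i) implies (ii) by Theorem~\ref{thm:sound}
and Lemma~\ref{lem:dense}. In the rest of the proof, ``derivable'' refers to
proofs as in (iii). Suppose that $H$ is not derivable.

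\emph{The frame.} By EC and EW, no hypersequent built from components of $H$
is derivable. Extend the set of these components to a set $\mathcal S$ of
sequents that is maximal with this property. Let $M$ be the monoid of words
of formulas, and put $D=\{\Gamma:(\seq\Gamma)\notin\mathcal S\}$.
By maximality and EC, $\Gamma\in D$ exactly when $G\mid\seq\Gamma$ is
derivable for some $G$ built from $\mathcal S$. Therefore, if the active
premises of a rule lie in $D$, so does some active component of its
conclusion. For $(\wedge)$, first use EW to obtain a common background.
Rot and COM now say that $(M,\sigma,D)$ is a linear frame.

\emph{The valuation.} In $\widehat M$ put $v(P)=\eta(P)^\ell$ for each
variable $P$. We show by induction that
\begin{equation}\label{eq:truth}
 \eta(\varphi)\le v(\varphi)'.
\end{equation}
This is an equality for $P$. Id gives $\eta(P')\le\eta(P)'=v(P')'$, and powers
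of $\sigma$ give the other literals. Unit gives $\eta(e)\le d$.
By \eqref{eq:test}, the rules $(d)$, $(+)$, $(\wedge)$ and $(\vee_i)$ give
\begin{gather*}
 \eta(d)\le e,\qquad \eta(\varphi+\psi)\le\eta(\varphi)\eta(\psi),\\
 \eta(\varphi\wedge\psi)\le\eta(\varphi)\vee\eta(\psi),\qquad
 \eta(\varphi\vee\psi)\le\eta(\varphi)\wedge\eta(\psi).
\end{gather*}
These settle all cases except a product formula $\varphi\psi$. Let
$\eta(\Gamma)\le v(\varphi)''$ and $\eta(\Delta)\le v(\psi)''$. By induction
the words $(\varphi,\Gamma)$ and $(\psi,\Delta)$ lie in $D$. The rule $(\cdot)$
gives $\eta(\varphi\psi)\eta(\Gamma)\eta(\Delta)\le d$. Taking joins over
$\Gamma$ and $\Delta$ yields $\eta(\varphi\psi)\,v(\varphi\psi)''\le d$, which is
\eqref{eq:truth}.

Every component $\seq\Gamma$ of $H$ is false under $v$, since
$\Gamma^\sharp\ge\eta(\Gamma)>d$. For $\varphi\in T$, the permitted Cut shows
that $(\Gamma,\varphi')\in D$ implies $\Gamma\in D$. Hence
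$e\le\eta(\varphi')\le v(\varphi)''$, and so $e\le v(\varphi)$.

\emph{Membership in $\K$.} Suppose $(\Gamma,\Delta,e)\in D$. Applying U and
taking the join over all $\Sigma\in D$ gives
$\eta(\Delta)\eta(\Gamma)d\le d$. With $\Delta$ empty, this and
\eqref{eq:test} show that $d\le\eta(e)$. Hence $\eta(e)=d$. For general $\Delta$
it therefore shows that $\eta(\Gamma)\eta(\Delta)\le e$ implies
$\eta(\Delta)\eta(\Gamma)\le e$.

Next suppose $\eta(\Gamma)\eta(\Delta)\le d^2$ and $\eta(\Sigma)d^2\le e$.
Since $\eta(dd)\le(d^2)'$ and $\eta(e)=d$, both active premises of V lie in
$D$. Its conclusion gives
$\eta(\Delta)\,\sigma^2(\eta(\Gamma))\,\eta(\Sigma)\le e$.
Thus \eqref{eq:U} and \eqref{eq:V} hold on the image of $\eta$. Their
hypotheses are downward closed, and their conclusions are preserved by joins
in each variable. So they hold throughout $\widehat M$.

The values of formulas form a countable subalgebra of $\widehat M$.
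Theorem~\ref{thm:representation} embeds it into a standard chain, where $T$
remains satisfied and $H$ remains false. Hence (ii) fails.
\end{proof}

The calculus $\HR$ of \cite[Section~2]{Wang} uses the syntax in which
$\varphi''=\varphi$, so Rot becomes cyclic rotation. In place of U and V it has
Cut, a rule WCM, and for each $w\in\{S,T\}^*$ a history rule
\[
 \frac{G\mid\seq{c_w,\Sigma,\Pi}\qquad H\mid\seq{h_w,\Omega,\Lambda}\qquad
       J\mid\seq{\Gamma,\Delta}}
      {G\mid H\mid J\mid\seq{\Pi,\Sigma,\Gamma,\Lambda,\Omega,\Delta}}\;R_w.
\]
Here $c_w,h_w$ are closed formulas. We need only $c_\epsilon=h_\epsilon=e$,
$c_{SS}=d(de)$ and $h_{SS}=e+(e+e)$.

\begin{corollary}[Cut elimination for $\HR$]\label{cor:HR}
If $H$ follows from $T$ in all cyclic standard chains, it has an $\HR$
proof from assumption leaves that uses Cut only against those leaves, does
not use WCM, and uses $R_w$ only for $w\in\{\epsilon,SS\}$.
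In particular, every theorem of $\HR$ has a cut-free proof.
\end{corollary}
\begin{proof}
Repeat the preceding proof with the stated rules. Now $\sigma=\mathrm{id}$, so
$\widehat M$ is cyclic and the standard target can be taken cyclic.
Up to rotation, U is $R_\epsilon$ with Unit as second premise.
The formulas $c_{SS}$ and $h_{SS}$ have values $d^2$ and $(d^2)^-$. If
$\eta(\Sigma)\eta(\Pi)\le d^2$ and $\eta(\Omega)d^2\le e$, then
\eqref{eq:truth} puts $(c_{SS},\Sigma,\Pi)$ and $(h_{SS},\Omega)$ in $D$.
With Unit as third premise, $R_{SS}$ gives $(\Pi,\Sigma,\Omega,e)\in D$.
This yields \eqref{eq:V} as before. The last assertion uses the standard
soundness of $\HR$ \cite[Theorem~2.3]{Wang}.
\end{proof}

\section{Limits of standard completeness}\label{sec:limits}

\subsection{Structural rules do not suffice}

Call a rule \emph{structural} if its active sequents are lists of word
variables, their images under powers of $\sigma$, and the constants $e,d$.
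As usual, the backgrounds of the premises are inherited by the conclusion.
Thus COM, Rot and U are structural, and V is not.

\begin{theorem}[Necessity of a compound formula]\label{thm:structural}
There is a cyclic, unit-cyclic chain $L$ in which $z^2$ is not central, but
in which every structural rule that preserves truth in all cyclic standard
chains also preserves truth. Hence no set of such rules can replace V in
Theorem~\ref{thm:completeness}, even in the presence of Cut.
\end{theorem}
\begin{proof}
Let $S$ be the odd Sugihara chain with elements $e$, $u_k$ and $u_k'$, for
$k\in\mathbb Z$, where $e<u_k<u_{k+1}$. A product of two indexed elements is
the factor of greater index, or the smaller factor if the indices agree.
Adjoin an invertible $\tau$ with $\tau u_k=u_{k+1}\tau$ and
$\tau u_k'=u_{k+1}'\tau$. Order the elements $s\tau^m$ first by $m$ and then
by $s$, and put $(s\tau^m)'=\tau^{-m}s'$. This is an odd cyclic chain $O$:
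\eqref{eq:duality} is decided by the exponents unless their sum is zero, and
then it reduces to $S$.

Put $p=u_0$, $n=u_0'$ and $I=pOp$. The set $I$ is closed under products.
It is closed under prime, since $xp=x$ gives $x'\le px'\le x'$, and
symmetrically. It contains $n$ and $p$ but no point between them. Indeed, for
$x=px$, the inequality $x\ge e$ gives $x\ge p$, and $x\le e$ gives $x\le n$.

Form $L$ by inserting two new points $e<d$ between $n$ and $p$ in $I$.
Form $B$ by inserting four points $\bot<e<d<\top$ there. In both cases prime
reverses the inserted points, these points act as identities on $I$, and $e$
is the identity. In $L$ put $d^2=p$. In $B$ put
$d^2=d\top=\top d=\top^2=\top$, and let $\bot$ absorb the four inserted points.

Both products are associative. This is immediate when all factors are
inserted points, and otherwise the value is the product of the factors from
$I$. Both satisfy \eqref{eq:duality}. For two factors from $I$ this is inherited
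from $O$. If exactly one factor $y$ is from $I$, both sides say $y\le n$.
For two inserted factors it is read off from the definition.
So $L$ and $B$ are cyclic chains with central $d$.

In $B$ we have $z=\bot$, which is central. Thus $B$ embeds into a cyclic standard
chain by Theorem~\ref{thm:representation}. In $L$ we have $z=z^2=n$. For
$x=\tau u_0=u_1\tau\in I$,
\[
 nx=u_0'u_1\tau=x,\qquad xn=\tau u_0'<x.
\]

A finite product of elements of $L$ has the same value in $L$ and in $B$,
unless all factors are $e$ or $d$ and at least two are $d$. In that case it
exceeds $d$ in both chains. Hence, when values in $L$ are assigned to the word
variables of a structural rule, each active sequent is true in $L$ exactly when
it is true in $B$. A structural rule that preserves truth in $B$ therefore does
so in $L$. By Theorem~\ref{thm:sound}, a calculus with such rules in place of V
is sound for $L$. It cannot prove the standard-valid formula
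$(z^2P)\backslash(Pz^2)$.
\end{proof}

\subsection{Failure at first order}

A first-order structure over a complete chain interprets $\exists$ and
$\forall$ as supremum and infimum. A sentence holds if its value is at least
$e$. The usual hypersequent quantifier rules are sound for these structures.

\begin{theorem}[First-order incompleteness]\label{thm:first-order}
There is a sentence, with one individual variable and predicates of arity at
most one, that holds in all structures over standard chains and fails in a
structure over a complete odd cyclic chain. Consequently neither $\HH$ nor
$\HR$, extended by the usual quantifier rules, is standard complete, even
for theorems and with Cut.
\end{theorem}
\begin{proof}
Take nullary predicates $p,n,x_0,x_1,y_0,y_1,a,b,c,\tilde a,\tilde b,\tilde c$ and
unary predicates $P,\tilde P$. Put $S_0=\forall v\,\tilde P(v)$ and
$S_1=\exists v\,P(v)$. Let $\mathcal E$ be the following finite list of
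inequalities, an equation counting as two. Here $w$ ranges over all the atoms,
$g$ over $a,b,c,P(v)$, and $i$ over $0,1$.
\begin{gather*}
 n\le e\le p,\qquad pd=p,\qquad pw=w=wp,\qquad g\tilde g=p=\tilde gg,\\
 nx_1n=x_1,\qquad ny_1n=y_1,\qquad
 x_i^2\tilde a=y_i^2\tilde b=x_iy_i\tilde c=S_i,\\
 aP(v)=P(v)a,\qquad bP(v)=P(v)b,\qquad cP(v)=P(v)^7c.
\end{gather*}
Let $\Phi$ be the sentence
\[
 (x_1\backslash x_0)\vee(y_1\backslash y_0)\vee
 \bigvee_{(s\le t)\in\mathcal E}d\backslash\exists v\,(st').
\]
It fails exactly when $x_0<x_1$, $y_0<y_1$, and $\exists v\,(st')<d$ for each
member of $\mathcal E$. The last condition implies that $s\le t$ for all $v$.

\emph{Validity.} Suppose $\Phi$ fails over a standard chain $L$. All atoms
take values in the monoid $pLp$ with identity $p$. The values of
$a,b,c,P(v)$ lie in its totally ordered group of units. In this monoid,
\begin{equation}\label{eq:strict}
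 s_0<s_1,\quad t_0<t_1\ \Longrightarrow\ s_0t_0<s_1t_1.
\end{equation}
Indeed, $s_id=s_i$, so $s_0t_0t_0's_0'\le s_0s_0'\le d$, whereas
$s_1t_1t_0's_0'\ge s_1s_0'>d$.

Choose $x_0<\xi<x_1$ and put $X=p\xi p$. Then $X\ge\xi>x_0$. Also
$nXn=n\xi n\le\xi<nx_1n$, so $X<x_1$. Choose $Y\in pLp$ with $y_0<Y<y_1$ in
the same way. By \eqref{eq:strict}, each of $X^2\tilde a$, $Y^2\tilde b$ and
$XY\tilde c$ lies strictly between $S_0$ and $S_1$. Taking the largest of six
witnesses gives a value $u>p$ of $P$ with
\[
 u^{-1}a\le X^2\le ua,\qquad u^{-1}b\le Y^2\le ub,\qquad
 u^{-1}c\le XY\le uc.
\]
If $Xu\ge u^2X$, then $u^2a=uau\ge X^2u\ge u^4X^2\ge u^3a$, contrary to
$u>p$. Hence $Xu\le u^2X$, and similarly $Yu\le u^2Y$. But then
\[
 u^6c=u^{-1}cu\le XYu\le u^4XY\le u^5c,
\]
which again contradicts $u>p$.

\emph{The countermodel.} Let $F$ be the free group on $x,y$, with a
bi-invariant total order. Its subgroup $F_0$ of words of even length has the
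Schreier basis $x^2,xy,yx^{-1}$, and hence also the basis $x^2,y^2,xy$.
Let $x^2$ and $y^2$ act trivially on $(\mathbb Q,+)$, and let $xy$ act as
multiplication by $7$. Put $G=\mathbb Q\rtimes F_0$, with projection
$\pi:G\to F$. Comparing first by $\pi$ and then in $\mathbb Q$ makes $G$ a
totally ordered group.

Let $L$ consist of an identity $e$ and points $(g,i)_G$ and $(h,i)_F$, for
$g\in G$, $h\in F$ and $i\in\{0,1\}$. Within either layer, multiply the group
coordinates and take the minimum of the marks. For mixed factors put
\[
 (g,i)_G(h,j)_F=(\pi(g)h,j)_F,\qquad (h,j)_F(g,i)_G=(h\pi(g),j)_F.
\]
This is associative, since $\pi$ is a homomorphism. Order each layer
lexicographically. Place the points $(g,i)_G$ with $\pi(g)=h$ between
$(h,0)_F$ and $(h,1)_F$, and place $e$ between $(1,0)_G$ and $(1,1)_G$.
Put $e'=e$, and $(k,i)'=(k^{-1},1-i)$ in either layer.

To check \eqref{eq:duality} for factors other than $e$, map their group
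coordinates to the layer of their product. Unless the images are mutually
inverse, the group order decides both sides. If they are inverse, both sides say
that a factor from that layer has mark $0$. So $L$ is an odd cyclic chain.

Take the domain $\mathbb Q\subseteq G$, and put
\begin{gather*}
 p=(1,1)_G,\quad n=(1,0)_G,\quad x_i=(x,i)_F,\quad y_i=(y,i)_F,\\
 a=(x^2,1)_G,\quad b=(y^2,1)_G,\quad c=(xy,1)_G,\quad P(v)=(v,1)_G.
\end{gather*}
Interpret each atom with a tilde by inverting the group coordinate. Then
$S_i=(1,i)_F$, all of $\mathcal E$ holds, $x_0<x_1$, and $y_0<y_1$.
For $t\ne e$ we have $tt'\le n$, and the only member of $\mathcal E$ with $t=e$
is $n\le e$. Hence $st'\le n<d$ for every member of $\mathcal E$ and every $v$.
The MacNeille completion retains $S_0$ and $S_1$, so $\Phi$ fails there.

An odd cyclic chain belongs to $\K$. All its closed terms equal $e$, so it
validates every rule of $\HR$ as well. This proves the last assertion.
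\end{proof}

\begin{remark}[Scope of the embeddings]
The chain $L$ just constructed is countable and has a standard embedding by
Theorem~\ref{thm:representation}. By the first half of the proof, no such embedding
preserves both $S_0$ and $S_1$. Thus neither that theorem nor
\cite[Theorem~7.1]{Wang} can be strengthened to preserve existing suprema and
infima.
\end{remark}

\appendix

\section{Densification of odd cyclic chains}\label{app:odd}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

For countable chains the theorem below is due to Wang
\cite[Appendix~B]{Wang}, and in the commutative case to
Jenei~\cite{JeneiDense}. We give a short proof using inverse monoids. It keeps
Wang's idea of adjoining marked copies of old elements. Throughout this
appendix $L$ is odd and cyclic, so $xy\le e\iff y\le x'\iff yx\le e$.

\begin{lemma}[The inverse monoid]\label{lem:inverse}
The monoid $L$ is an inverse monoid. Any two idempotents satisfy
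$\alpha\beta=\beta\alpha\in\{\alpha,\beta\}$.
\end{lemma}
\begin{proof}
Given $x$, put $y=xx'x\le x$. If $y=x$, then $x$ is regular. Otherwise
$xy'>e$, so $xy'x\ge x$. Rotating $y'xx'x=y'y\le e$ gives $xy'xx'\le e$, that is,
$xy'x\le x$. So $x$ is regular in this case too.

Two idempotents above $e$ multiply to their maximum, and two below $e$ to their
minimum. Let $\alpha\le e\le\beta$, so that both products lie in
$[\alpha,\beta]$. If $\alpha\beta\le e$, then also $\beta\alpha\le e$, and
multiplying once more by $\alpha$ shows that both equal $\alpha$. Otherwise both
exceed $e$, and multiplying by $\beta$ shows that both equal $\beta$.
A regular monoid whose idempotents commute is inverse
\cite[Theorem~5.1.1]{Howie}.
\end{proof}

Thus each $x$ has a unique $x^\dagger$ with $xx^\dagger x=x$ and
$x^\dagger xx^\dagger=x^\dagger$. Moreover $x^{\dagger\dagger}=x$ and
$(xy)^\dagger=y^\dagger x^\dagger$.

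\begin{theorem}[Odd densification]\label{thm:odd}
Every odd cyclic chain has a dense odd cyclic extension in which its central
invertible elements remain central. Commutativity is retained.
\end{theorem}
\begin{proof}
It suffices to find an extension with these preservation properties that
separates every pair $a<b$ of $L$. We then iterate countably often and take the
union.

\emph{The marked monoid.} Call $x$ \emph{upper} if $x^\dagger x>e$, equivalently
$xx^\dagger>e$, and \emph{lower} otherwise. In a product $xy$, say that $x$
\emph{survives} if $xyy^\dagger=x$, and that $y$ survives if $x^\dagger xy=y$.
At least one factor survives, by Lemma~\ref{lem:inverse} applied to $x^\dagger x$
and $yy^\dagger$. A surviving factor has the same type as the product. For
example, if $x$ survives, then $(xy)(xy)^\dagger=xx^\dagger$.

On $M=L\times\{0,1\}$ put $(x,i)(y,j)=(xy,k)$. Here $k$ is the minimum of the
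marks of the surviving factors if $xy$ is upper, and their maximum if $xy$ is
lower. In either bracketing of $xyw$, the final mark is then the minimum or
maximum, according to the type of $xyw$, over the factors that survive to the
end. These factors do not depend on the bracketing. For the middle factor the
condition is $x^\dagger xy=y=yww^\dagger$ in both cases. For the first factor,
commutation of idempotents gives
\[
 xyww^\dagger y^\dagger=x\iff xyy^\dagger=x\ \text{ and }\ xyww^\dagger=xy.
\]
The last factor is symmetric. So the product is associative.

An invertible $q$ is lower, and the other factor always survives in a product
with $q$. Hence $(q,0)(y,j)=(qy,j)$ and $(y,j)(q,0)=(yq,j)$. Thus $(e,0)$ is
the identity, and central invertible elements remain central. If $L$ is
commutative, so is $M$.

\emph{The frame.} Identify $x$ with $(x,0)$ and write $w^\circ=(w^\dagger,1)$.
Put $D=\{x:x\le e\}\cup\{w^\circ:w>e\}$. We claim that
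\begin{equation}\label{eq:oddframe}
 v^\circ w^\circ\in D\iff v'<w,\qquad
 xw^\circ\in D\iff x<w\iff w^\circ x\in D.
\end{equation}
The first equivalence holds because $v^\circ w^\circ=(wv)^\circ$. For the second,
first let $x\ne w$. If $xw^\circ$ has mark $0$, then $x$ survives, so
$x=(xw^\dagger)w$. Hence $xw^\dagger\le e$ exactly when $x<w$. If the mark is $1$,
then $xw^\circ=(wx^\dagger)^\circ$ and $w=(wx^\dagger)x$. Hence $wx^\dagger>e$ exactly
when $x<w$. Now let $x=w$. Both factors survive, and the product is $xx^\dagger$ if
$xx^\dagger>e$, and $(xx^\dagger)^\circ$ otherwise. In neither case is it in $D$.
The product $w^\circ x$ is treated symmetrically.

Order $L\times\{-1,0,1\}$ lexicographically, with the order-reversing involution
$(a,i)'=(a',-i)$. Put $\theta(x)=(x,0)$ and $\theta(w^\circ)=(w',1)$. Then
\eqref{eq:duality} and \eqref{eq:oddframe} say that
\[
 XY\in D\iff\theta(Y)\le\theta(X)'\qquad(X,Y\in M).
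\]
So $(M,\mathrm{id},D)$ is a linear frame. It satisfies \eqref{eq:oldcut}, whose
hypotheses now read $\theta(X)\le(a,0)\le\theta(Y)'$. By
Lemmas~\ref{lem:frame} and~\ref{lem:full}, $\widehat M$ is an odd cyclic extension
with the required preservation properties.

Finally let $a<b$ in $L$, and put $X=(a')^\circ$. By \eqref{eq:oddframe},
$aa'$ and $Xb^\circ$ lie in $D$, while $Xa'$ and $bb^\circ$ do not. Hence
$\eta(a)<\eta(X)<\eta(b)$.
\end{proof}

\end{document}
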